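# A Brouwer-degree proof of the lower bound for real self-dual spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang Lu bounded from below the number of real self-dual spaces in an osculating Schubert problem. His proof rests on the spectral theory of the Gaudin model in types B and C. We give a proof that uses no Gaudin model. The bound is a signed count of real solutions of a square polynomial system, computed by moving the marked points far apart.

## 1. Introduction

### The theorem

Let $N\ge2$ and $r=\lfloor N/2\rfloor$. Let $\mathfrak g=\mathfrak{so}_{2r+1}$ if $N$ is even and $\mathfrak g=\mathfrak{sp}_{2r}$ if $N$ is odd. We treat both cases in the coordinates
$$\mathfrak h=\{\xi\in\mathbb C^N:\xi_{N+1-p}=-\xi_p\}.$$
The weights of $\mathfrak g$ are the $\beta\in\mathfrak h$ with all $\beta_p-\beta_q\in\mathbb Z$. The dominant weights are the weakly decreasing ones, and $\rho_p=\frac{N+1}2-p$. The Weyl group $W$ acts by permuting coordinates. The $r^2$ positive coroots are
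$$\alpha(\xi)=\xi_p+\xi_q,\qquad p\le q,\quad p+q\le N,\quad p\ne q\text{ if $N$ is odd}.$$
Let $\chi_\lambda$ be the character of the irreducible module $V_\lambda$. A superscript $[2]$ denotes the substitution $e^\beta\mapsto e^{2\beta}$.

An $N$-dimensional space $X$ of polynomials is *self-dual* if $X^\vee=\psi X$ for a polynomial $\psi$, where $X^\vee$ is the space of Wronskians of $N-1$ elements of $X$ [MV]. It is *real* if it has a basis of real polynomials.

Fix distinct points $z_1,\dots,z_n\in\mathbb P^1$, dominant weights $\lambda^s$, and integers $k_s\ge0$ with $\sum_s(\lambda^s_1+k_s)=d-N$. Let $\mathrm s\Omega_z$ be the set of self-dual spaces of polynomials of degree $<d$ whose orders of vanishing at $z_s$ are
$$\lambda^s_p+\lambda^s_1+k_s+N-p,\qquad p=1,\dots,N.$$
The order at $\infty$ means $d-1-\deg$. Multiplicities are understood by conservation of number, as in Lu's proof. Thus the multiplicity of $X$ is the number of points of $\mathrm s\Omega_{z'}$ near $X$, for generic $z'$ near $z$. In §6 we show that it equals an algebraic multiplicity.

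**Theorem** (Lu [Lu]). *Suppose that $z_{2s}=\bar z_{2s-1}$ and $(\lambda^{2s},k_{2s})=(\lambda^{2s-1},k_{2s-1})$ for $s\le c$, and that the other points lie in $\mathbb R\cup\{\infty\}$. Let $a$ be the coefficient of $\chi_0=1$ in the expansion of*
$$\Theta=\prod_{s\le c}\chi_{\lambda^{2s}}^{[2]}\prod_{s>2c}\chi_{\lambda^s}$$
*in irreducible characters. Then $\mathrm s\Omega_z$ has at least $|a|$ real points, counted with multiplicity.*

This is Lu's bound. Indeed, put $e^\beta=\prod_{p\le r}x_p^{2\beta_p}$. By Weyl's character formula, $a$ is the coefficient of $x_1^{N-1}x_2^{N-3}\cdots x_r^{N+1-2r}$ in $\Theta$ times the Weyl denominator.

### Previous work

Lu's proof, the only one I know, adapts the type A argument of Mukhin and Tarasov [MT]. It needs:

- the Feigin–Frenkel center and the higher Gaudin Hamiltonians [FFRe];
- Molev's explicit generators [M], and a Brauer-algebra computation of their adjoints;
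- Rybnikov's proof of the Bethe ansatz conjecture [R], which builds on [FFRy];
- the identification of the spectrum with self-dual spaces [LMV];
- a lemma on self-adjoint operators for indefinite Hermitian forms.

In type A there are also topological bounds, from the degree of the Wronski map on a Schubert cell. They are due to Eremenko–Gabrielov [EG] and Levinson–Purbhoo [LP]; see also [BL].

### What is new

The theorem is Lu's, and the proof below is new. It uses none of the five ingredients above, and it treats all $N\ge2$ together. It assumes neither the count of complex solutions [LMV] nor the reality and transversality theorem [MTV]. For self-dual spaces, both are by-products.

The idea is visible for $N=2$ with simple ramification, where our system is
$$b_s^2-\mu^2+\sum_{t\ne s}\Big(\frac{b_t}{z_s-z_t}-\frac{3}{4(z_s-z_t)^2}\Big)=0,\qquad s=1,\dots,n.$$
Here $\mu>0$ is an auxiliary parameter. On solutions, $\sum b_s/\mu$ is an integer, so the signed count of real solutions with a given value of this integer is a deformation invariant. When the points are infinitely far apart, $b_s=\pm\mu$, and the sign of the Jacobian depends only on that integer. So the count is immediate. The original problem is recovered as $\mu\to0$.

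No-monodromy equations with such a parameter, their Bézout number, and the separation of points appear over $\mathbb C$ in [FFRy]. The limit $\mu\to0$ is used for Gaudin algebras in [R]. We prove directly what we need.

### Classical tools

We use the theory of regular singular points, basic character theory, Pieri's rule, the Krein–Milman theorem, and the following three facts.

**Degree.** An isolated zero of a holomorphic map $\mathbb C^m\to\mathbb C^m$ has a multiplicity. If the map commutes with conjugation, a real zero also has a local Brouwer degree, and $|\deg|\le\operatorname{mult}$. We set $\deg=0$ at nonreal zeros. Both numbers are conserved under perturbation and are multiplicative for product maps.

**Bézout.** Give $m$ unknowns positive integer degrees, and take $m$ polynomials whose leading forms vanish together only at $0$. Their zeros stay bounded when the lower-order coefficients do. The number of zeros, with multiplicity, is the product of the degrees of the polynomials divided by the product of the degrees of the unknowns.

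**Halphen's theorem** ([I, §15.5], [GUW, Theorem 1.1]). Suppose a monic linear differential operator has rational coefficients bounded at $\infty$, and all its solutions are meromorphic on $\mathbb C$. Then it has a basis of solutions $R(x)e^{tx}$ with $R$ rational.

## 2. Self-adjoint operators

Call a monic operator $D$ of order $N$ *self-adjoint* if $D^*=(-1)^ND$. Subtracting leading terms one at a time shows that such an operator is uniquely of the form
$$D=\partial^N+\tfrac12\sum_{j=1}^r\big(u_j\partial^{N-2j}+\partial^{N-2j}u_j\big).$$
It has at worst a regular singularity at a finite point exactly when each $u_j$ has a pole of order at most $2j$ there.

For a space $X$ of polynomials, put $\tau=\operatorname{Wr}(X)^{1/N}$, and let $D_X$ be the monic operator with kernel $\tau^{-1}X$.

**Lemma 1.** *$X$ is self-dual if and only if $D_X$ is self-adjoint.*

*Proof.* The kernel of $D_X$ has constant Wronskian, so neither $D_X$ nor $D_X^*$ has a $\partial^{N-1}$ term. The classical formula for solutions of the adjoint gives $\ker D_X^*=\tau^{1-N}X^\vee$.

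If $X^\vee=\psi X$ with $\psi$ rational, comparing Wronskians gives $\psi=\text{const}\cdot\tau^{N-2}$. So the two kernels agree. Conversely, if they agree, then $X^\vee=\tau^{N-2}X$. The function $\tau^{N-2}$ is then rational without finite poles, hence a polynomial. ∎

The proof shows that allowing rational $\psi$ does not change the definition. Hence self-duality is Möbius invariant. After a real Möbius transformation, **we assume that all $z_s$ are finite**.

Next we express the absence of logarithms at a singular point by $r^2$ equations. Fix a dominant $\lambda$, and put $\xi=\lambda+\rho$ and $\varphi_k=x^{(N-1)/2+k}$. There are unique real constants $\gamma_j(\lambda)$ for which the Euler operator $D_\lambda$ with $u_j=\gamma_j(\lambda)x^{-2j}$ satisfies
$$x^ND_\lambda\varphi_k=\prod_p(k-\xi_p)\,\varphi_k .$$
Indeed, $\gamma_j$ contributes a polynomial in $k$ of degree $N-2j$ and of the parity of $N$. The exponents of $D_\lambda$ are $\lambda_p+N-p$. Consider the perturbations
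$$x^{2j}u_j=\gamma_j(\lambda)+\sum_{l\in\mathbb Z}b_{jl}x^l,\qquad \|b\|=\sum2^{|l|}|b_{jl}|,\qquad \deg b_{jl}=l.$$

**Lemma 2.** *There is a tuple $S^\lambda=(S_\alpha)_{\alpha>0}$ of real power series in $b$, convergent for small $\|b\|$, with $S_\alpha$ homogeneous of degree $\alpha(\lambda+\rho)$, such that:*

*(a) If every solution near the unit circle is $x^{\lambda_1}$ times a single-valued function, then $S^\lambda(b)=0$. The converse holds if $b_{jl}=0$ for all $l\le0$.*

*(b) At $b=0$, the differential of $S^\lambda$ in the variables with $l>0$ is surjective.*

*Proof.* We use Lyapunov–Schmidt reduction on series in the $\varphi_k$, $k\in\xi_1+\mathbb Z$. Put $R=x^N(D-D_\lambda)$ and $K=\ker D_\lambda$. Let $G$ vanish on $K$ and invert $x^ND_\lambda$ on the other $\varphi_k$. Then $RG$ has norm $O(\|b\|)$ on $\ell^1$.

(a) Write a series as $y=y_0-Gv$, where $y_0\in K$ and $v$ has no $K$-component. The equation $Dy=0$ becomes $v=(1+RG)^{-1}Ry_0$. So all solutions are such series exactly when the right side has no $K$-component for any $y_0$. This means that all the numbers
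$$S_{pq}=\big\langle\varphi_{-\xi_p},(R-RGR+RGRGR-\cdots)\varphi_{-\xi_q}\big\rangle$$
vanish, where $\langle y,\tilde y\rangle=\operatorname{Res}x^{-N}y\tilde y$.

Both $R$ and $G$ are $(-1)^N$-symmetric for this pairing, so $S_{qp}=(-1)^NS_{pq}$. The variable $b_{jl}$ shifts $k$ by $l$, so $S_{pq}$ has degree $\xi_p+\xi_q$. Let $S_\alpha=S_{pq}$ for the coroot $\alpha$ indexed by $(p,q)$. If only $l>0$ occurs, the entries of degree $\le0$ vanish identically. This proves (a).

(b) Suppose that $\sum_{p+q\le N}Y_{pq}\,dS_{pq}=0$ in these variables, where $Y_{qp}=(-1)^NY_{pq}$ and $Y\neq0$. Put
$$Y(x,x')=\sum Y_{pq}\varphi_{-\xi_p}(x)\varphi_{-\xi_q}(x'),\qquad Y_j(x)=\partial_{x'}^{N-2j}Y\big|_{x'=x}.$$
The relation says that $\operatorname{Res}x^{l-2j}Y_j=0$ for all $l>0$. Since $Y_j$ is a combination of the powers $x^{2j-1-l}$ with $l>0$, every $Y_j$ is zero.

On the other hand, consider the order of vanishing of $Y$ along the diagonal. It has the parity of $N$, by symmetry. It is less than $N$, since $Y(x,\cdot)\in\ker D_\lambda$. So it equals $N-2j$ for some $j\in\{1,\dots,r\}$, and then $Y_j\ne0$. This is a contradiction. ∎

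When only $l>0$ occurs, $S^\lambda$ is a polynomial in finitely many variables. Rescaling $x$ then shows that the criterion (a) holds near $0$ for every convergent Taylor series, and that this polynomial map is a submersion everywhere.

## 3. A square system and its signed count

In §§3–5 the dominant weights $\lambda^s$ are arbitrary. For $\mu\in\mathfrak h$ write
$$P(t)=\prod_p(t-\mu_p)=t^N+\sum_j\sigma_j(\mu)t^{N-2j}.$$
Consider the self-adjoint operators with
$$u_j=\sigma_j(\mu)+\sum_{s=1}^n(x-z_s)^{-2j}\Big(\gamma_j(\lambda^s)+\sum_{l=1}^{2j-1}b^s_{jl}(x-z_s)^l\Big).\tag{1}$$
There are $nr^2$ unknowns $b^s_{jl}$. Applying $S^{\lambda^s}$ to the expansion at each $z_s$ gives a polynomial map
$$F_\mu:\mathbb C^{nr^2}\to\mathbb C^{nr^2}.$$
For a single point $z_1=0$ of weight $\lambda$, we write $F^\lambda_\mu$.

Suppose $\mu$ is real and the data are invariant under conjugation. Then $F_\mu$ commutes with the conjugation that also exchanges the indices of conjugate points. Its real zeros are those for which $D$ has real coefficients.

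At any zero of $F_\mu$, the solutions become entire after multiplication by $\prod_s(x-z_s)^{\lambda_1^s}$. By Halphen's theorem there is a basis of solutions
$$\prod_s(x-z_s)^{-\lambda^s_1}\cdot(\text{polynomial})\cdot e^{tx}.\tag{2}$$
If such a solution is asymptotic to $x^\beta e^{tx}$, the two leading terms of the equation at $\infty$ give
$$P(t)=0,\qquad \beta P'(t)+\sum_{s,j}b^s_{j,2j-1}t^{N-2j}=0.\tag{3}$$

**The case $\mu=0$.** Here $t=0$, so $D$ is regular singular at $\infty$. The $N$ degrees of its solutions are distinct, congruent modulo $\mathbb Z$, and symmetric about $(N-1)/2$. So they equal $\nu_p+N-p$ for a dominant weight $\nu=\nu(D)$, which we call the *type* of $D$. Equivalently, $x^{2j}u_j\to\gamma_j(\nu)$ at $\infty$.

For $X\in\mathrm s\Omega_z$, the points $z_s$ account for $N(d-N)$ zeros of $\operatorname{Wr}(X)$, the largest possible number. So there are no other zeros, and the degrees in $X$ are $d-N,\dots,d-1$. With Lemma 1 and (2), this gives:

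> The map $X\mapsto D_X$ is a bijection from $\mathrm s\Omega_z$ to the zeros of $F_0$ of type $0$. It matches real points with real zeros.

**The case of regular $\mu$.** Suppose the $\mu_p$ are distinct. By (3), $t$ determines $\beta$. So no $t$ occurs twice in the basis (2), since otherwise we could cancel leading terms. Hence there is one solution asymptotic to $x^{\beta_p}e^{\mu_px}$ for each $p$.

By (3), the vector $\beta$ lies in $\mathfrak h$ and is linear in the unknowns. By (2), it is a weight. We call it the *weight* of the zero. Being discrete, it is constant along continuous families of zeros.

**Lemma 3.** *The only zero of $F_0^\lambda$ is $b=0$. The map $F_\mu$ has $\prod_s\dim V_{\lambda^s}$ zeros, counted with multiplicity. They stay bounded when $\mu$ and all $1/(z_s-z_t)$ do.*

*Proof.* At a zero of $F^\lambda_0$, the solutions are finite sums of powers of $x$. Let $e_1>\dots>e_N$ be their orders at $0$, and $d_1>\dots>d_N$ their degrees. By a dimension count, some nonzero solution has order $\ge e_p$ and degree $\le d_p$. The Wronskian is constant, so $\sum e_p=\sum d_p$. Hence $e_p=d_p$, and that solution is a multiple of $x^{e_p}$. Thus $D=D_\lambda$.

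Now give $b^s_{jl}$ degree $l$. For $l\ge2j$, the $l$-th Taylor coefficient of $(x-z_s)^{2j}u_j$ at $z_s$ is affine in unknowns of degree $<2j$. Its coefficients are polynomials in $\mu$ and the $1/(z_s-z_t)$. So the leading part of $F_\mu$ is the product map $\prod_sF_0^{\lambda^s}$, and Bézout applies.

The degrees of the unknowns at one point are exactly the numbers $\alpha(\rho)=N+1-p-q$. So each point contributes the factor $\prod_{\alpha>0}\alpha(\lambda^s+\rho)/\alpha(\rho)=\dim V_{\lambda^s}$. ∎

For regular $\mu$, define the complex count and, when $F_\mu$ is real, the signed count:
$$g(F_\mu)=\sum_{\text{zeros}}\operatorname{mult}\cdot\,e^{\text{weight}},\qquad f(F_\mu)=\sum_{\text{zeros}}\deg\cdot\,e^{\text{weight}}.$$
Both are deformation invariants. Put $g_\lambda=g(F^\lambda_\rho)$ and $f_\lambda=f(F^\lambda_\rho)$.

The regular $\mu$ form a connected set, and $F_{w\mu}=F_\mu$ for $w\in W$. So $g_\lambda$ is $W$-invariant. Its coefficients are nonnegative and sum to $\dim V_\lambda$. In particular, $g_0=1$ and $f_0=\pm1$.

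**Lemma 4** (moving the points apart). *For $\varepsilon>0$,*
$$g(F_{\varepsilon\rho})=\prod_sg_{\lambda^s},\qquad f(F_{\varepsilon\rho})=\pm\prod_{s\le c}g^{[2]}_{\lambda^{2s}}\prod_{s>2c}f_{\lambda^s},$$
*where the second formula assumes conjugation-invariant data as in the theorem.*

*Proof.* Deform $\varepsilon$ to $1$. Then replace $z$ by $z/\theta$ and let $\theta$ decrease from $1$ to $0$. The zeros stay bounded. At $\theta=0$ the system is $\prod_sF_\rho^{\lambda^s}$, and weights add by (3).

For a conjugate pair of points, the real locus consists of the pairs $(b,\bar b)$. On it, the map is the holomorphic map $F^\lambda_\rho$ viewed as a real map, whose local degrees are its multiplicities. The weight of $(b,\bar b)$ is twice the weight of $b$. ∎

## 4. Letting $\mu$ tend to zero

Seen from far away, a zero of $F_0$ of type $\nu$ looks like a single point of weight $\nu$. The next lemma makes this precise.

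**Lemma 5.** *Let $D$ be a zero of $F_0$ of type $\nu$. For small $\varepsilon>0$, the zeros of $F_{\varepsilon\rho}$ near $D$ contribute $m_Dg_\nu$ to the complex count and $\delta_Df_\nu$ to the signed count. Here $m_D\ge1$ and $\delta_D$ are integers, $|\delta_D|\le m_D$, and $\delta_D=0$ unless $D$ is real.*

*Proof.* A nonreal $D$ has no real zeros nearby. If $D$ is real, we make all choices below compatible with conjugation.

*Step 1: change the equations.* Rescale $x$ so that the $z_s$ are very close to $0$. On the unit circle, $D$ is then very close to $D_\nu$. Temporarily enlarge the family (1) by replacing the constants $\sigma_j(\mu)$ with arbitrary polynomials of a large bounded degree.

The map $F$ is defined on the enlarged family by the same rule. It is a submersion, by Lemma 2 and because the relevant jets at the different $z_s$ now vary independently.

Let $T$ be $S^\nu$ applied to the Laurent expansion on the unit circle. It is a submersion at $D$ by Lemma 2(b), because the available variations $(x-z_1)^{l-2j}$ of $u_j$ are close to $x^{l-2j}$. Where $F=0$, the monodromy around the circle is the same scalar as for $D$. So $T=0$ there, by Lemma 2(a).

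Taking the components of $F$ as some of the local coordinates, we get $T=AF$ near $D$ for a holomorphic matrix $A$. The matrix $A(D)$ is surjective because $dT$ is. Choose a constant matrix $B$ completing $A(D)$ to an invertible matrix. Near $D$ we may replace $F$ by $(T,BF)$. This preserves multiplicities and changes all local degrees by a common sign.

*Step 2: rescale the unknowns.* Return to the family (1), with parameter $\varepsilon\mu$. For $0<l<2j$, let $\eta_{jl}$ be the coefficient of $x^l$ in the expansion of $x^{2j}u_j$ at $\infty$. These functions vanish at $D$ and are unitriangular in the $b^1_{jl}$. Complete them to affine coordinates $(\eta,v)$ centered at $D$, and substitute $\eta_{jl}=\varepsilon^lb_{jl}$.

Each Laurent coefficient of index $l>0$ now carries the factor $\varepsilon^l$. This includes $\sigma_j(\varepsilon\mu)$, which has index $2j$. By homogeneity,
$$\Psi_\alpha(b,v,\varepsilon,\mu)=\varepsilon^{-\alpha(\nu+\rho)}T_\alpha$$
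is holomorphic for bounded $(b,\mu)$ and small $(v,\varepsilon)$. At $\varepsilon=0$, every monomial involving a negative index disappears. If also $v=0$, the variables of index $0$ vanish. Hence
$$\Psi(b,0,0,\mu)=F^\nu_\mu(b).\tag{4}$$

At $\varepsilon=0$ the remaining equations $BF$ become a map $H(v)$ independent of $b$. Its zero $v=0$ is isolated. Indeed, $T=0$ when $\eta=0$ and $\varepsilon=0$, so zeros of $H$ give zeros of $F_0$.

*Step 3: count.* Consider zeros of $F_{\varepsilon\rho}$ that tend to $D$ as $\varepsilon\to0$. Their coordinates $b$ stay bounded. Otherwise, along a subsequence, $\varepsilon'=\max|\eta_{jl}|^{1/l}$ satisfies $\varepsilon'\to0$ and $\varepsilon/\varepsilon'\to0$. Rescale with $\varepsilon'$ and $\mu=(\varepsilon/\varepsilon')\rho$ instead. By (4), the limit is a zero $b\neq0$ of $F_0^\nu$, contrary to Lemma 3.

So we may count the zeros of the limit system $\big(\Psi(b,v,0,\rho),H(v)\big)$. The homotopy $\big(\Psi(b,\theta v,0,\rho),H(v)\big)$, $0\le\theta\le1$, keeps its zeros fixed and joins it to the product map $\big(F^\nu_\rho(b),H(v)\big)$. Weights are preserved, because $\varepsilon$ cancels from (3). The lemma follows with $m_D=\operatorname{mult}_0H$ and $\delta_D=\pm\deg_0H$. ∎

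Lemmas 4 and 5 give two identities, with sums over the zeros of $F_0$:
$$\prod_sg_{\lambda^s}=\sum_Dm_D\,g_{\nu(D)},\tag{5}$$
$$\prod_{s\le c}g^{[2]}_{\lambda^{2s}}\prod_{s>2c}f_{\lambda^s}=\pm\sum_D\delta_D\,f_{\nu(D)}.\tag{6}$$

## 5. The one-point counts are characters

Let $\omega=(\frac12,\dots,\frac12,-\frac12,\dots,-\frac12)$ for even $N$ and $\omega=(1,0,\dots,0,-1)$ for odd $N$. Then $V_\omega$ is the spin module or the vector module, respectively. It is minuscule, so
$$\chi_\omega=\sum_{\beta\in W\omega}e^\beta,\qquad \chi_\omega\chi_\kappa=\sum_{\nu\in\kappa+W\omega,\ \nu\text{ dominant}}\chi_\nu.\tag{7}$$
Write $\chi_\omega^n=\sum_\nu M_n^\nu\chi_\nu$. Every dominant $\nu$ has $M^\nu_n>0$ for some $n\ge1$, because $V_\omega$ is faithful for the simply connected group.

**Lemma 6.** $g_\lambda=\chi_\lambda$.

*Proof. Step 1: the $g_\nu$ obey the product rule in (7).* Let $\nu\in\kappa+W\omega$ be dominant. Look for spaces $X$ of polynomials with

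- orders $\kappa_p+\kappa_1+N-p$ at $0$,
- orders $\omega_p+\omega_1+N-p$ at $1$,
- degrees $\nu_p+\kappa_1+\omega_1+N-p$.

Counting zeros of the Wronskian shows that the three Schubert varieties meet only in their open cells. The intersection is therefore compact and affine, hence finite.

Its length is the multiplicity of $\nu$ in the tensor product of the $GL_N$-modules with highest weights $\kappa$ and $\omega$, up to determinant twists. This multiplicity is $1$ by Pieri's rule. For even $N$, apply the rule to $\Lambda^r\mathbb C^N$. For odd $N$, apply it to $\mathbb C^N\otimes(\mathbb C^N)^*$, noting that $\nu-\kappa$ has entries $1$ and $-1$ in nonadjacent places.

So $X$ exists and is unique. Taking the adjoint replaces each exponent $e$ by $N-1-e$ and inverts the local monodromies $\pm1$. Thus $D_X^*$ has the same local data as $D_X$, and uniqueness forces $D_X$ to be self-adjoint.

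Hence $g_\nu$ occurs in the expansion (5) of $g_\omega g_\kappa$. By (7), one copy of each such $g_\nu$ already accounts for the whole coefficient sum $\dim V_\omega\dim V_\kappa$. So there are no further terms. By induction,
$$g_\omega^n=\sum_\nu M_n^\nu g_\nu.\tag{8}$$

*Step 2: a bound on weights.* Take a zero of $F_\rho^\lambda$ of weight $\beta$. The Wronskian of its last $k$ basis solutions is an exponential times a finite sum of powers of $x$. These powers are at least $-(\lambda_1+\dots+\lambda_k)$, by the exponents at $0$. They are at most $-(\beta_1+\dots+\beta_k)$, by the asymptotics at $\infty$. Therefore
$$\beta_1+\dots+\beta_k\le\lambda_1+\dots+\lambda_k\quad\text{for all }k.\tag{9}$$

*Step 3: $g_\omega=\chi_\omega$.* By (9), the only possible dominant weights in $g_\omega$ are $\omega$ and $0$. Its coefficients sum to $|W\omega|$, so $g_\omega$ is either $\chi_\omega$ or a constant. In the second case, (8) would make every $g_\nu$ constant.

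But $g_\rho$ is not constant. Put $h=(x-1)e^x$ and $u=h''/h'=1+1/x$. The operator $(\partial-\rho_1u)\cdots(\partial-\rho_Nu)$ is self-adjoint, with solutions $(h')^{\rho_N}h^k$ for $0\le k<N$. Since $h+1$ has a double zero at $0$, the exponents there are $\rho_N+2k$. So this operator is a zero of $F^\rho_\rho$, and its weight is $\rho$.

*Step 4: positivity.* We use the argument of the Vershik–Kerov ring theorem (see [LT]). Fix a real dominant $t\in\mathfrak h$, and evaluate $e^\beta$ at $t$ as $\exp\sum\beta_pt_p$. Let $\mathcal C$ be the cone of linear functionals $L$ on the real character ring such that
$$L(\chi_\nu)\ge0\ \text{ for all }\nu,\qquad L(\chi_\omega\,\cdot\,)=\chi_\omega(t)L.$$
If $M^\nu_n>0$, then $L(\chi_\nu)\le\chi_\omega(t)^nL(1)$. So $\mathcal C_1=\{L\in\mathcal C:L(1)=1\}$ is a compact convex base of $\mathcal C$, in the topology of pointwise convergence.

For such $n$ we also have
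$$\chi_\omega(t)^nL=L(\chi_\nu\,\cdot\,)+L\big((\chi_\omega^n-\chi_\nu)\,\cdot\,\big),$$
with both summands in $\mathcal C$. If $L$ is extreme in $\mathcal C_1$, it follows that $L(\chi_\nu\,\cdot\,)=L(\chi_\nu)L$. So extreme points are multiplicative. By Krein–Milman, the closed convex condition $L(\chi_\lambda)^k\le L(\chi_\lambda^k)$ holds on all of $\mathcal C_1$.

By Steps 1 and 3, $L(\chi_\nu)=g_\nu(t)$ defines a point of $\mathcal C_1$. By (9), $g_\nu(t)\le\dim V_\nu\cdot\chi_\nu(t)$. The constituents of $V_\lambda^{\otimes k}$ have dimension $O(k^{r^2})$, so
$$g_\lambda(t)^k\le L(\chi_\lambda^k)\le O(k^{r^2})\,\chi_\lambda(t)^k.$$
Letting $k\to\infty$ gives $g_\lambda(t)\le\chi_\lambda(t)$ for all $\lambda$. Since $\sum M^\nu_ng_\nu=\sum M_n^\nu\chi_\nu$ by (8), equality holds. As $t$ was any real dominant vector, $g_\lambda=\chi_\lambda$. ∎

It remains to find the signs. Put $\ell=\sum_{\alpha>0}\alpha$, and let $\iota$ be the ring automorphism $e^\beta\mapsto i^{\ell(\beta)}e^\beta$. Write $\doteq$ for equality up to a power of $i=\sqrt{-1}$.

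**Lemma 7.** $\iota f_\lambda\doteq\chi_\lambda$.

*Proof.* First let $\lambda=\omega$. For regular $\mu$, Lemma 6 shows that $F^\omega_\mu$ has exactly one zero $b_\beta(\mu)$ of each weight $\beta\in W\omega$, and that it is simple. By uniqueness, it is real when $\mu$ is real. It is holomorphic in $\mu$ and locally bounded on $\mathfrak h$, so it extends to all of $\mathfrak h$. Moreover, $b_{w\beta}(w\mu)=b_\beta(\mu)$.

The Jacobian determinant $J_\beta(\mu)$ at this zero is entire. It is homogeneous of degree $\ell(\omega+\rho)-\ell(\rho)=\ell(\omega)$, so it is a polynomial.

Exactly $\ell(\omega)$ coroots $\alpha$, positive or negative, satisfy $\alpha(\beta)=1$. On the wall $\alpha(\mu)=0$ of each, the distinct branches $b_\beta$ and $b_{s_\alpha\beta}$ meet, so $J_\beta$ vanishes there. Hence
$$J_\beta(\mu)=C\prod_{\alpha(\beta)=1}\alpha(\mu),$$
where $C\ne0$ is independent of $\beta$ by symmetry. At $\mu=\rho$, exactly $(\ell(\omega)-\ell(\beta))/2$ factors are negative. So the local degree is $\operatorname{sgn}(C)\,i^{\ell(\omega)-\ell(\beta)}$. This proves $\iota f_\omega\doteq\chi_\omega$.

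For general $\lambda$, choose $n$ with $M_n^\lambda>0$ and take $n$ real points of weight $\omega$. By (5) and (6),
$$\sum_Dm_D\chi_{\nu(D)}=\chi_\omega^n=\sum_D\zeta\,\delta_D\,\iota f_{\nu(D)}$$
for some power $\zeta$ of $i$. Each coefficient of a term on the right has modulus at most the corresponding coefficient on the left. So the sums agree term by term, and $|\delta_D|=m_D$. Thus $\iota f_{\nu(D)}\doteq\chi_{\nu(D)}$ for every $D$. By the first equality, some $D$ has type $\lambda$. ∎

## 6. Proof of the theorem

The function $\ell$ is even on roots, so $\iota\chi_\lambda^{[2]}=\pm\chi_\lambda^{[2]}$. Apply $\iota$ to (6), use Lemmas 6 and 7, and take the coefficient of $\chi_0$. This gives
$$|a|=\Big|\sum_{\nu(D)=0}\delta_D\Big|\le\sum_{\nu(D)=0,\ D\text{ real}}m_D.\tag{10}$$
The zeros of type $0$ are the points of $\mathrm s\Omega_z$. It remains to check that $m_D$ is the multiplicity in the statement.

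Since $g_0=1$ and $f_0=\pm1$, for type $0$ the numbers $m_D$ and $\pm\delta_D$ are the multiplicity and the local degree of $D$ as a zero of $F_0$. By (5), for every $z$,
$$\sum_{\nu(D)=0}m_D=\dim(V_{\lambda^1}\otimes\dots\otimes V_{\lambda^n})^{\mathfrak g}.\tag{11}$$

Suppose all $z_s$ are real. Then (11) equals $a$, so (10) forces every $D$ of type $0$ to be real with $|\delta_D|=m_D$. Such a zero is simple. Otherwise its Jacobian matrix is singular, and a small real linear perturbation vanishing at $D$ makes $D$ a simple zero of either chosen sign. Choosing the sign opposite to the local degree gives $|\delta_D|<m_D$, a contradiction.

Finally, the type is locally constant as $z$ varies, because the Laurent coefficients $\gamma_j(\nu(D))$ vary continuously and determine the discrete datum $\nu(D)$. By Lemma 3, the zeros of type $0$ therefore form a finite branched covering of the connected configuration space. They are simple for real $z$, hence for generic $z$.

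By conservation of multiplicity, $m_D$ is the number of points of $\mathrm s\Omega_{z'}$ near $D$ for generic $z'$ near $z$. So (10) is the theorem. ∎

The last three paragraphs also prove the two by-products. The total number of self-dual spaces is (11), and for real $z$ all of them are real and simple.

## References

- [BL] T. Brazelton, J. Levinson, *Twisted $\mathbb A^1$-degrees and Wronski maps*, arXiv:2610.23816.
- [EG] A. Eremenko, A. Gabrielov, *Degrees of real Wronski maps*, Discrete Comput. Geom. 28 (2002).
- [FFRe] B. Feigin, E. Frenkel, N. Reshetikhin, *Gaudin model, Bethe ansatz and critical level*, Comm. Math. Phys. 166 (1994).
- [FFRy] B. Feigin, E. Frenkel, L. Rybnikov, *Opers with irregular singularity and spectra of the shift of argument subalgebra*, Duke Math. J. 155 (2010); arXiv:0712.1183.
- [GUW] F. Gesztesy, K. Unterkofler, R. Weikard, *On a theorem of Halphen and its application to integrable systems*, J. Math. Anal. Appl. 251 (2000); arXiv:nlin/0305058.
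- [I] E. L. Ince, *Ordinary Differential Equations*, Dover, 1956.
- [LT] C. Lecouvey, P. Tarrago, *Central measures on multiplicative graphs, representations of Lie algebras and weight polytopes*, arXiv:1609.00138.
- [LP] J. Levinson, K. Purbhoo, *A topological proof of the Shapiro–Shapiro conjecture*, Invent. Math. 226 (2021).
- [Lu] K. Lu, *Lower bounds for numbers of real self-dual spaces in problems of Schubert calculus*, SIGMA 14 (2018), 046; arXiv:1710.06534.
- [LMV] K. Lu, E. Mukhin, A. Varchenko, *Self-dual Grassmannian, Wronski map, and representations of $\mathfrak{gl}_N$, $\mathfrak{sp}_{2r}$, $\mathfrak{so}_{2r+1}$*, arXiv:1705.02048.
- [M] A. Molev, *Feigin–Frenkel center in types B, C and D*, Invent. Math. 191 (2013).
- [MT] E. Mukhin, V. Tarasov, *Lower bounds for numbers of real solutions in problems of Schubert calculus*, Acta Math. 217 (2016); arXiv:1404.7194.
- [MTV] E. Mukhin, V. Tarasov, A. Varchenko, *Schubert calculus and representations of the general linear group*, J. Amer. Math. Soc. 22 (2009).
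- [MV] E. Mukhin, A. Varchenko, *Critical points of master functions and flag varieties*, Commun. Contemp. Math. 6 (2004).
- [R] L. Rybnikov, *A proof of the Gaudin Bethe Ansatz conjecture*, arXiv:1608.04625.
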